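\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\N{\mathbb{N}}
\newcommand\Nstar{\N^*}
\newcommand\cee{\mathfrak{c}}
\newcommand\CH{\mathsf{CH}}
\newcommand\ZFC{\mathsf{ZFC}}
\newcommand\calK{\mathcal{K}}
\newcommand\calO{\mathcal{O}}
\newcommand\calU{\mathcal{U}}
\newcommand\cl{\operatorname{cl}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\id{\operatorname{id}}
\newcommand\preim{^{-1}}
\newcommand\restr{\mathbin{\upharpoonright}}
\let\epsilon\varepsilon
\let\phi\varphi

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hurewicz' theorem for $F$-spaces]
      {Hurewicz' theorem on finite-to-one maps\\ for compact $F$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

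\begin{abstract}
We prove, assuming the Continuum Hypothesis, that every $n$-dimensional
compact $F$-space of weight~$\cee$ is an at most $(n+1)$-to-$1$ continuous
image of a zero-dimensional compact $F$-space.
This bound is optimal; it replaces the bound~$2^n$ of Hart and van~Mill and
answers their question.
The Continuum Hypothesis is necessary: if it fails then there is a
one-dimensional compact $F$-space of weight~$\cee$ such that every map from a
zero-dimensional compact space onto it has a fiber of cardinality at
least~$\cee$.
\end{abstract}

\maketitle

\section*{Introduction}

By a classical theorem of Hurewicz, \cite{Hurewicz}, a separable metrizable
space~$X$ satisfies $\dim X\le n$ exactly when it is the image of a
zero-dimensional separable metrizable space under a closed map that is at most
$(n+1)$-to-$1$.
Metrizability plays no role in the sufficiency of this condition;
see \cite[Problem~1.7.F(c)]{Engelking} and the introduction of~\cite{HvM}.

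\begin{thm}[on dimension-raising maps]
If a normal space~$X$ is the image of a strongly zero-dimensional normal space
under a closed map that is at most $(n+1)$-to-$1$, then
$\dim X\le\Ind X\le n$.
\end{thm}

Hart and van~Mill, \cite{HvM}, studied the necessity of the condition for
compact $F$-spaces of weight~$\cee$.
Under the Continuum Hypothesis~($\CH$) they found, for every such space of
dimension~$n$, a compact zero-dimensional preimage with fibers of size at
most~$2^n$.
They asked whether $n+1$ can be attained, which their theorem gives only
for~$n\le1$.
Our main result says that it can, and that the preimage may be taken from the
same class of spaces.

\begin{thm}[$\CH$]
Let $X$ be a compact $F$-space of weight at most~$\cee$ and let $n<\omega$.
Then $\dim X\le n$ if and only if $X$~is an at most $(n+1)$-to-$1$ continuous
image of a zero-dimensional compact $F$-space of weight at most~$\cee$.
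\end{thm}

Some restriction on the weight is needed, as van~Mill, \cite{vM}, has
constructed a compact $F$-space of weight~$\cee^+$ whose dimensions do not
coincide.
Our second result, a theorem of~$\ZFC$, shows that $\CH$ is needed too.
Without it one can not even keep the fibers countable.

\begin{thm}
There is a compact $F$-space~$X$ of weight $\cee\cdot\aleph_2$, with
$\dim X=1$, such that every continuous map from a zero-dimensional compact
space onto~$X$ has a fiber that maps onto the Cantor set.
\end{thm}

In~\cite{HvM} the preimage is obtained by cutting~$X$ along the boundaries of
the members of a special base; a point that lies on $n$~boundaries may then be
split into $2^n$~points.
We use no special base.
We build the preimage inside $X\times2^{\omega_1}$, one coordinate at a time,
we let the fibers double at each step, and then we throw the excess away.
Section~\ref{sec.thin} shows how the $F$-space property makes this possible.
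Section~\ref{sec.preimage} contains the proof of the main result, and also a
description of the $F$-spaces for which the preimage can be~$\Nstar$, with an
irreducible map.
The second result is prepared in Section~\ref{sec.copowers} and proved in
Section~\ref{sec.large}.

\subsection*{Some preliminaries}

Spaces are Tychonoff and maps are continuous.
A family of sets has \emph{order at most~$k$} if no point belongs to more than
$k$ of its members.
From \cite[Chapter~3]{Engelking} we use the following properties of covering
dimension in normal spaces: it is monotone for closed subspaces, it satisfies
the countable closed sum theorem, $\dim\beta X=\dim X$, and
$\dim(X\times Y)\le\dim X+\dim Y$ if $X$ and~$Y$ are compact and nonempty.
If $\dim X\le n$ then a finite open cover of~$X$ has an open shrinking of
order at most $n+1$, and hence also a shrinking of that order that consists of
zero-sets.

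A space is an \emph{$F$-space} if disjoint cozero-sets are completely
separated; in a compact space this just means that they have disjoint
closures.
The facts that we need are in \cite[Chapter~14]{GJ}.
If $X$~is an $F$-space then so is~$\beta X$.
Closed subspaces of compact $F$-spaces are $F$-spaces, and so are the
\v{C}ech-Stone remainders of locally compact $\sigma$-compact spaces.
An infinite compact $F$-space contains a copy of~$\beta\N$ and thus has weight
at least~$\cee$.
We write $\Nstar=\beta\N\setminus\N$.

In a compact space the zero-sets are the closed $G_\delta$-sets.
If $X$ and~$C$ are compact then the projection onto~$X$ of a zero-set
$g\preim(0)$ of $X\times C$ is again a zero-set, to wit that of the function
$x\mapsto\min_{c\in C}|g(x,c)|$.

\section{Thinning out relations}
\label{sec.thin}

In this section $X$ is a compact $F$-space, of arbitrary weight, and $C$~is a
copy of the Cantor set; we do not assume~$\CH$.
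For $R\subseteq X\times C$ and $x\in X$ we put $R(x)=\{c:(x,c)\in R\}$.
Given a natural number~$m$ we call $R$ an \emph{$m$-relation} if it is a
zero-set of $X\times C$ and
$$
1\le|R(x)|\le m\quad\text{for all }x\in X.
$$
We aim to show that if $\dim X\le n$ then every $m$-relation contains an
$(n+1)$-relation.

We identify $C$ with~$2^\omega$, and for a finite sequence~$s$ of zeros and
ones we let $[s]$ be the set of points of~$C$ that extend~$s$.
In general one can not choose a point from~$R(x)$ in a continuous way, as
$X$~may be connected.
One can, however, choose a measure.

\begin{lemma}\label{lemma.measures}
Let $R$ be a zero-set of $X\times C$ such that $R(x)\neq\emptyset$ for all~$x$.
There are Borel probability measures~$\mu_x$ on~$C$, for $x\in X$, such that
$\mu_x\bigl(R(x)\bigr)=1$ for all~$x$ and such that the function
$x\mapsto\mu_x\bigl([s]\bigr)$ is continuous for every~$s$.
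\end{lemma}

\begin{proof}
For each~$s$ the set $Z_s=\{x:R(x)\cap[s]\neq\emptyset\}$ is a zero-set
of~$X$.
We have $Z_\emptyset=X$ and $Z_s=Z_{s0}\cup Z_{s1}$.
Thus $Z_s\setminus Z_{s0}$ and $Z_s\setminus Z_{s1}$ are disjoint cozero-sets
of the compact $F$-space~$Z_s$, and so their closures are disjoint.
Take a continuous function $h_s:X\to[0,1]$ that is equal to~$0$ on
$Z_s\setminus Z_{s0}$ and equal to~$1$ on $Z_s\setminus Z_{s1}$.

Define continuous functions $\phi_s:X\to[0,1]$ by
$$
\phi_\emptyset=1,\qquad
\phi_{s0}=h_s\cdot\phi_s,\qquad
\phi_{s1}=(1-h_s)\cdot\phi_s.
$$
By induction on the length of~$s$ the function~$\phi_s$ vanishes
outside~$Z_s$.
Because $\phi_s=\phi_{s0}+\phi_{s1}$ there is for each~$x$ a Borel probability
measure~$\mu_x$ such that $\mu_x\bigl([s]\bigr)=\phi_s(x)$ for all~$s$.
The complement of the closed set~$R(x)$ is the union of the countably many
sets~$[s]$ with $x\notin Z_s$, and each of these has $\mu_x$-measure zero.
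\end{proof}

The next lemma is the heart of the matter.
It is modelled on the familiar way of pushing a map off the interior of a
simplex of too high a dimension, with the masses of the atoms of~$\mu_x$ as
barycentric coordinates.
The measures are useful because the set of points at which they have the
maximum number of atoms is \emph{open}, and there the atoms move continuously.

\begin{lemma}\label{lemma.step}
Assume $\dim X\le n$ and $m\ge n+2$.
Then every $m$-relation contains an $(m-1)$-relation.
\end{lemma}

\begin{proof}
Let $R$ be an $m$-relation and take measures~$\mu_x$ as in
Lemma~\ref{lemma.measures}.
Put $\epsilon=1/(m+1)$ and
$$
H=\bigl\{(x,c):\mu_x(\{c\})\ge\epsilon\bigr\}
 =\bigcap_{k<\omega}\bigl\{(x,c):\mu_x\bigl([c\restr k]\bigr)\ge\epsilon\bigr\}.
$$
The functions $(x,c)\mapsto\mu_x\bigl([c\restr k]\bigr)$ are continuous, so
$H$~is a zero-set.
Since $\mu_x$~is concentrated on~$R(x)$ we have $H\subseteq R$.
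For the same reason $\mu_x$~has an atom of mass at least~$1/m$, so that
$H(x)\neq\emptyset$ for all~$x$.

Let $O$ be the set of points~$x$ for which $\mu_x$ has exactly $m$~atoms.
A point~$x$ belongs to~$O$ if and only if there are $m$~pairwise disjoint sets
of the form~$[s]$ that have positive $\mu_x$-measure.
Hence $O$~is a union of countably many cozero-sets; in particular it is open
and $\sigma$-compact.
It is therefore normal and, by the countable closed sum theorem,
$\dim O\le n$.

For $x\in O$ the atoms of~$\mu_x$ are precisely the points of~$R(x)$.
List them in lexicographic order as $c_1(x),\ldots,c_m(x)$ and let $w_i(x)$ be
the mass of~$c_i(x)$.
We claim that the functions $c_i:O\to C$ and $w_i:O\to[0,1]$ are continuous.
Let $x\in O$ and let $k$ be any number so large that the sequences
$s_i=c_i(x)\restr k$ are distinct.
The points~$y$ that satisfy $\mu_y\bigl([s_i]\bigr)>0$ for all~$i$ form a
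neighbourhood of~$x$.
For such a~$y$ the set~$R(y)$ meets each~$[s_i]$ and, as $|R(y)|\le m$, it
does so in exactly one point.
It follows that $c_i(y)\in[s_i]$ and $w_i(y)=\mu_y\bigl([s_i]\bigr)$, which
establishes the claim.

The sets $O_i=\{x\in O:w_i(x)>\epsilon\}$ form an open cover of~$O$.
Take zero-sets $F_i$ of the space~$O$ such that $F_i\subseteq O_i$ and such
that $\langle F_i:1\le i\le m\rangle$ is a cover of~$O$ of order at most $n+1$.
Define
$$
N=\bigcup_{i=1}^m\bigl\{(x,c_i(x)):x\in O\setminus F_i\bigr\}
\quad\text{and}\quad
R'=H\setminus N.
$$
We verify that $R'$ is an $(m-1)$-relation.

The set $R\cap(O\times C)$ is open in~$R$ and it is the disjoint union of the
graphs of the~$c_i$, which are closed in~$O\times C$.
So each of these graphs is open in~$R$, and hence so is~$N$.
Furthermore $N$~is $\sigma$-compact, because each $O\setminus F_i$ is a
cozero-set of the $\sigma$-compact space~$O$.
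It follows that $R'$ is a closed $G_\delta$-subset of $X\times C$.

If $x\notin O$ then $R'(x)=H(x)$.
This is a nonempty set of atoms of~$\mu_x$, of which there are at most $m-1$.
If $x\in O$ then, because $F_i\subseteq O_i$, we have
$R'(x)=\{c_i(x):x\in F_i\}$.
This set is nonempty and has at most $n+1\le m-1$ elements.
\end{proof}

Finitely many applications of the lemma yield what we were after.

\begin{proposition}\label{prop.thin}
If $X$ is a compact $F$-space with $\dim X\le n$ then every $m$-relation in
$X\times C$ contains an $(n+1)$-relation. \qed
\end{proposition}

\section{Maps with fibers of size $n+1$}
\label{sec.preimage}

If $\alpha$ is a countably infinite ordinal then $2^\alpha$ is a copy of the
Cantor set, so Proposition~\ref{prop.thin} remains available throughout a
recursion of length~$\omega_1$.

\begin{theorem}[$\CH$]\label{thm.main}
Let $X$ be a compact $F$-space of weight at most~$\cee$ and let $n<\omega$.
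Then $\dim X\le n$ if and only if there are a zero-dimensional compact
$F$-space~$Y$ of weight at most~$\cee$ and a surjective map $f:Y\to X$ whose
fibers have at most $n+1$ points.
\end{theorem}

\begin{proof}
Sufficiency follows from the theorem on dimension-raising maps, so assume
$\dim X\le n$.

By the Stone-Weierstra\ss{} theorem there are at most $\cee^{\aleph_0}=\cee$
continuous real-valued functions on $X\times2^{\omega_1}$ and each of them
depends on only countably many coordinates of~$2^{\omega_1}$.
Using~$\CH$ we list all of them as
$\langle g_\alpha:\omega\le\alpha<\omega_1\rangle$, in such a way that
$g_\alpha(x,c)$ depends on $x$ and $c\restr\alpha$ only.
(List each function cofinally often and replace the terms that come too early
by the zero function.)
We shall also regard $g_\alpha$ as a function on $X\times2^\alpha$.

We construct closed sets $R_\alpha\subseteq X\times2^\alpha$, for
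$\omega\le\alpha\le\omega_1$, such that
\begin{enumerate}
\item $1\le|R_\alpha(x)|\le n+1$ for all~$x$;
\item $R_\alpha$ is a zero-set if $\alpha<\omega_1$;
\item if $\omega\le\gamma<\alpha$ and $(x,c)\in R_\alpha$ then
      $(x,c\restr\gamma)\in R_\gamma$;
\item for $(x,c)\in R_{\alpha+1}$ we have $g_\alpha(x,c\restr\alpha)\le0$ if
      $c(\alpha)=0$, and $g_\alpha(x,c\restr\alpha)\ge0$ if $c(\alpha)=1$.
\end{enumerate}
To start let $R_\omega=X\times\{c\}$ for some $c\in2^\omega$.

Given $R_\alpha$ we identify $2^{\alpha+1}$ with $2^\alpha\times2$ and form
the set
$$
\bigl(\{z\in R_\alpha:g_\alpha(z)\le0\}\times\{0\}\bigr)\cup
\bigl(\{z\in R_\alpha:g_\alpha(z)\ge0\}\times\{1\}\bigr).
$$
This is a $(2n+2)$-relation in $X\times2^{\alpha+1}$.
By Proposition~\ref{prop.thin} it contains an $(n+1)$-relation, which we take
as our~$R_{\alpha+1}$.

If $\alpha$ is a limit ordinal with $\omega<\alpha\le\omega_1$ then we let
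$$
R_\alpha=\bigl\{(x,c)\in X\times2^\alpha:
   (x,c\restr\gamma)\in R_\gamma\text{ whenever }\omega\le\gamma<\alpha\bigr\}.
$$
This set is closed, and if $\alpha$ is countable then it is the intersection
of countably many zero-sets.
Each section $R_\alpha(x)$ is the intersection of a decreasing family of
nonempty compact sets, hence it is nonempty.
If it had $n+2$ distinct points then their restrictions to some
$\gamma\in[\omega,\alpha)$ would be $n+2$ distinct points of~$R_\gamma(x)$,
which is impossible.
This completes the construction.

Let $Y=R_{\omega_1}$ and let $f:Y\to X$ be the projection.
The space~$Y$ is compact and of weight at most~$\cee$, and by~(1) the map~$f$
is onto and at most $(n+1)$-to-$1$.

Let $U$ and $V$ be disjoint cozero-sets of~$Y$.
There is a continuous function on~$Y$ that is negative on~$U$ and positive
on~$V$; by the Tietze-Urysohn theorem it is the restriction of
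some~$g_\alpha$.
By~(3) and~(4) the clopen set $\{(x,c)\in Y:c(\alpha)=0\}$ contains~$U$ and is
disjoint from~$V$.
This shows at once that $Y$~is an $F$-space and that it is zero-dimensional.
\end{proof}

\begin{remark}
We can make $f$ irreducible by restricting it to a minimal closed subset
of~$Y$ that is mapped onto~$X$.
Also note that the theorem gives a new proof of the result from~\cite{HvM}
that, under~$\CH$, $\dim X=\Ind X$ for compact $F$-spaces of weight~$\cee$.
\end{remark}

Hurewicz' theorem is not confined to compact spaces and neither is ours.

\begin{corollary}[$\CH$]
A Lindel\"of $F$-space~$X$ of weight at most~$\cee$ satisfies $\dim X\le n$ if
and only if it is the image of a zero-dimensional Lindel\"of space under a
closed map that is at most $(n+1)$-to-$1$.
\end{corollary}

\begin{proof}
Zero-dimensional Lindel\"of spaces are normal and strongly zero-dimensional,
which gives sufficiency.
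For necessity observe that every cozero-set of~$X$ is a union of countably
many basic open sets, so that the compact $F$-space~$\beta X$ has weight at
most~$\cee$.
As $\dim\beta X\le n$ we obtain $f:Y\to\beta X$ as in the theorem.
Its restriction $f\preim[X]\to X$ is perfect, and hence $f\preim[X]$ is
Lindel\"of.
\end{proof}

\subsection{Universality}

Louveau, \cite{Louveau}, proved that under~$\CH$ every zero-dimensional
compact $F$-space of weight at most~$\cee$ embeds into~$\beta\N$, and so
into~$\Nstar$.
Therefore the space~$Y$ in Theorem~\ref{thm.main} may always be taken to be a
closed subspace of~$\Nstar$.
It can not always be $\Nstar$ itself: it was shown in~\cite{HvM} that the
absolute of the Cantor set is not even an at most $2$-to-$1$ image
of~$\Nstar$.

For irreducible maps we can say exactly when $\Nstar$ will do.
We use Parovi\v{c}enko's theorem (\cite{Parovicenko}, see
also~\cite{vM-handbook}): under~$\CH$ the space~$\Nstar$ is, up to
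homeomorphism, the only zero-dimensional compact $F$-space of weight~$\cee$ in
which nonempty $G_\delta$-sets have infinite interior.

\begin{theorem}[$\CH$]
Let $X$ be a compact $F$-space of weight~$\cee$.
There is an irreducible, at most $(n+1)$-to-$1$ map from~$\Nstar$ onto~$X$ if
and only if $\dim X\le n$ and every nonempty $G_\delta$-subset of~$X$ has
infinite interior.
\end{theorem}

\begin{proof}
If $f$ is such a map then $\dim X\le n$ as before.
If $G$~is a nonempty $G_\delta$-set of~$X$ then $f\preim[G]$ contains
infinitely many pairwise disjoint nonempty open sets~$U_k$.
The sets $X\setminus f[\Nstar\setminus U_k]$ are pairwise disjoint open
subsets of~$G$, and they are nonempty by irreducibility.

For the converse we add one instruction to the successor step in the proof of
Theorem~\ref{thm.main}.
Given~$R_\alpha$ let $Z_\alpha=\{z\in R_\alpha:g_\alpha(z)=0\}$.
If this set is nonempty then its projection is a nonempty zero-set of~$X$ and
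we choose a nonempty cozero-set~$W_\alpha$ of~$X$ inside that projection.
The set
$$
Z_\alpha\cup\bigl(R_\alpha\setminus(W_\alpha\times2^\alpha)\bigr)
$$
is an $(n+1)$-relation contained in~$R_\alpha$, and we use it instead
of~$R_\alpha$ to make~$R_{\alpha+1}$.
Conditions (1)--(4) still hold, and in the end $g_\alpha$~vanishes
on~$f\preim[W_\alpha]$.

A nonempty $G_\delta$-set~$G$ of~$Y$ contains a nonempty set of the form
$Y\cap g_\alpha\preim(0)$.
Then $Z_\alpha\neq\emptyset$, by~(3), and so $f\preim[W_\alpha]\subseteq G$.
Because $W_\alpha$~is infinite the interior of~$G$ is infinite.
In particular $Y$~is infinite, so its weight is~$\cee$, and we find that
$Y$~is homeomorphic to~$\Nstar$.
We have also seen that every nonempty open subset of~$Y$ contains a fiber
of~$f$, which means that $f$~is irreducible.
\end{proof}

\section{Copowers}
\label{sec.copowers}

From now on we work in~$\ZFC$.
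Our example will be an ultracopower, in the sense of Bankston~\cite{Bankston},
of a compact space of weight~$\aleph_2$.
Remainders of the form $(\omega\times K)^*$, in combination with $\aleph_2$
many layers, were used by Dow and Hart in~\cite{DowHart} for a different
problem on the dimension of $F$-spaces.

We need a class of spaces that is a little wider than that of the
ultracopowers.
An \emph{index space} is a space of the form $\omega\times D$, where $D$~is
nonempty, compact and zero-dimensional; $\omega$~itself is one.
Below $S$~is an arbitrary index space, $u$~is an arbitrary point of~$\beta S$,
and the compact spaces to which we apply our constructions are nonempty.

For a compact space~$K$ let $q_K:\beta(S\times K)\to\beta S$ be the extension
of the projection and put
$$
K_u=q_K\preim(u).
$$
We call all spaces obtained in this way, for any $S$ and~$u$,
\emph{copowers} of~$K$.
The projection $S\times K\to S$ is perfect, so $K_s=\{s\}\times K$ if
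$s\in S$.

A map $g:K\to L$ between compact spaces induces
$\bar g=\beta(\id_S\times g)$.
As $q_L\circ\bar g=q_K$ we have $\bar g\preim[L_u]=K_u$, and we let
$g_u:K_u\to L_u$ be the restriction of~$\bar g$.
This operation respects composition.
If $g$~is onto then so is~$g_u$.
If $g$~is an embedding then so is~$g_u$, because $S\times L$ is
$\sigma$-compact and hence normal; we therefore consider $K_u$ to be a
subspace of~$L_u$ whenever $K\subseteq L$.
In particular a point~$a$ of~$K$ determines a point~$a_u$ of~$K_u$, and
distinct points determine distinct points.
We write $I=[0,1]$.

\begin{lemma}\label{lemma.basic}
Let $K$ and $D$ be compact, with $D$ zero-dimensional, and let
$p:D\times K\to D$ be the projection.
\begin{enumerate}
\item The map $q_K$ is open.
\item The space $I_u$ is connected.
\item The map $p_u:(D\times K)_u\to D_u$ is an open surjection whose fibers
      are copowers of~$K$.
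\end{enumerate}
\end{lemma}

\begin{proof}
For (1) let $h:\beta(S\times K)\to I$ be continuous and let
$h':\beta S\to I$ be the extension of the continuous function
$s\mapsto\max_{x\in K}h(s,x)$.
By density $h\le h'\circ q_K$.
The set where equality holds is compact and its image under~$q_K$
contains~$S$, so that image is all of~$\beta S$.
Hence $q_K$ maps the cozero-set of~$h$ onto that of~$h'$.

For (2) suppose that $I_u$ is not connected and take a continuous
$h:\beta(S\times I)\to I$ with $h[I_u]=\{0,1\}$.
Consider the set of those $v\in\beta S$ for which $h[I_v]$ meets
$[0,\frac12)$ and $(\frac12,1]$ but does not contain~$\frac12$.
It contains~$u$, and it is open because $q_I$~is open and closed.
So it contains a point~$s$ of~$S$, which contradicts the connectedness of
$\{s\}\times I$.

For (3) note that $S\times D$ is an index space and that
$\bar p:\beta(S\times D\times K)\to\beta(S\times D)$ is the map~$q_K$ that
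belongs to it.
The map~$p_u$ is the restriction of~$\bar p$ to the full preimage of~$D_u$.
\end{proof}

Next we need zero-dimensional preimages that, in every copower, do not pull
sets apart.
Milutin maps have this property.
We recall their construction (compare~\cite{Ditor}) as part of the proof.

\begin{lemma}\label{lemma.Milutin}
Let $L$ be a compact space of weight at most~$\kappa$, where $\kappa$ is
infinite.
There are a zero-dimensional compact space~$D$ of weight at most~$\kappa$ and
a surjective map $\rho:D\to L$ such that for all $S$ and~$u$ and all
$A,B\subseteq L_u$
$$
\cl A\cap\cl B\neq\emptyset
\quad\text{implies}\quad
\cl\rho_u\preim[A]\cap\cl\rho_u\preim[B]\neq\emptyset.
$$
\end{lemma}

\begin{proof}
Take continuous functions $\phi_{\xi,1}:L\to I$, for $\xi<\kappa$, such that
whenever $x\neq y$ one of them is equal to~$0$ on a neighbourhood of~$x$ and
equal to~$1$ on a neighbourhood of~$y$.
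Put $\phi_{\xi,0}=1-\phi_{\xi,1}$, let $L_{\xi,i}$ be the closure of the
cozero-set of~$\phi_{\xi,i}$, and let
$$
D=\bigl\{(x,c)\in L\times2^\kappa:
         x\in L_{\xi,c(\xi)}\text{ for all }\xi<\kappa\bigr\}.
$$
This set is compact and the projection $\rho:D\to L$ is onto.
By the choice of the functions the projection of~$D$ into~$2^\kappa$ is
injective, so $D$~is zero-dimensional and of weight at most~$\kappa$.

It also follows that for every clopen subset~$W$ of~$D$ we can fix a finite
set $J\subseteq\kappa$ and $T\subseteq2^J$ such that
$W=\{(x,c)\in D:c\restr J\in T\}$.
Define $h_W:L\to I$ by
$$
h_W=\sum_{t\in T}\prod_{\xi\in J}\phi_{\xi,t(\xi)}.
$$
If $h_W(x)>0$ then $x\in\rho[W]$.
The corresponding sum over all of~$2^J$ is equal to~$1$, so likewise
$h_W(x)<1$ implies $x\in\rho[D\setminus W]$.

Now assume that $\rho_u\preim[A]$ and $\rho_u\preim[B]$ have disjoint
closures; note that these sets are equal to $\bar\rho\preim[A]$ and
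$\bar\rho\preim[B]$.
Because $\beta(S\times D)$ is zero-dimensional it has a clopen subset~$W$ that
contains the first and misses the second.
For $s\in S$ let $W_s=\{d:(s,d)\in W\}$.
By compactness of~$D$ the assignment $s\mapsto W_s$ is locally constant, so
that $(s,x)\mapsto h_{W_s}(x)$ is continuous; let $h:\beta(S\times L)\to I$ be
its extension.

The compact set~$\bar\rho[W]$ contains all points of $S\times L$ at which
$h$~is positive and hence, by density, all points of $\beta(S\times L)$ at
which $h$~is positive.
It is disjoint from~$B$, so $h$~is equal to~$0$ on~$B$.
The same argument, applied to the complement of~$W$, shows that $h$~is equal
to~$1$ on~$A$.
Thus $\cl A\cap\cl B=\emptyset$.
\end{proof}

Our last ingredient is a construction that goes back to
Vop\v{e}nka,~\cite{Vopenka}; see Krzempek's paper~\cite{Krzempek} for a later
use of this kind of construction to make partitions large.

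Let $\pi:Z\to L$ be a map between compact spaces and let $\kappa$ be an
infinite cardinal.
Let $L^+$ be the disjoint union of $L$ and $\kappa\times Z$, and define
$r:L^+\to L$ by $r(x)=x$ for $x\in L$ and $r(\alpha,z)=\pi(z)$.
We topologize~$L^+$ as follows.
Each map $e^\alpha:z\mapsto(\alpha,z)$ is to be an embedding of~$Z$ as a
clopen set, and the basic neighbourhoods of a point~$x$ of~$L$ are the sets
$r\preim[O]\setminus(J\times Z)$, where $O$~is an open neighbourhood of~$x$
in~$L$ and $J\subseteq\kappa$ is finite.
We say that $L^+$ is obtained by \emph{attaching $\kappa$~copies of~$Z$ to~$L$
along~$\pi$}.
It is a compact Hausdorff space, $r$~is continuous, and the weight of~$L^+$ is
at most $\kappa\cdot w(L)\cdot w(Z)$.

If $\dim L\le1$ and $\dim Z\le1$ then $\dim L^+\le1$.
Indeed, given a finite open cover~$\calU$ of~$L^+$ there are a finite set~$J$
and a finite open cover~$\calO$ of~$L$, of order at most~$2$, such that each
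set $r\preim[O]\setminus(J\times Z)$ with $O\in\calO$ lies in a member
of~$\calU$.
What is left uncovered is the clopen set $J\times Z$, whose dimension is at
most~$1$.

\begin{lemma}\label{lemma.attach}
In this situation let $F$ be a compact subset of~$L_u$ and let $O$ be an open
subset of~$(L^+)_u$ that contains~$F$.
Then $e^\alpha_u\bigl[\pi_u\preim[F]\bigr]\subseteq O$ for all but countably
many $\alpha<\kappa$.
\end{lemma}

\begin{proof}
Take a continuous $h:\beta(S\times L^+)\to I$ that is equal to~$0$ on~$F$ and
equal to~$1$ on $(L^+)_u\setminus O$.
The set
$$
\bigl\{(s,y)\in S\times L^+:h(s,y)\neq h(s,r(y))\bigr\}
$$
is a cozero-set of $S\times L^+$ and hence $\sigma$-compact.
It is covered by the pairwise disjoint open sets $S\times e^\alpha[Z]$, so it
meets only countably many of them.
For every other~$\alpha$ the functions $h\circ\overline{e^\alpha}$ and
$h\circ\bar\pi$ agree on $S\times Z$, and hence on $\beta(S\times Z)$.
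For these~$\alpha$ the function~$h$ vanishes on
$e^\alpha_u\bigl[\pi_u\preim[F]\bigr]$.
\end{proof}

\section{Large fibers}
\label{sec.large}

Recall that a closed set~$P$ is a \emph{partition} between two points if its
complement is the union of two disjoint open sets that contain one of the
points each.

We attach copies twice, first $\aleph_1$ many and then $\aleph_2$ many.
The first round shows that the two sides of a partition touch, and that
$\aleph_1$~many compact sets suffice to witness this, however large $\cee$~may
be.
In the second round we can then find one copy that behaves well for all of
these sets.

\begin{proposition}\label{prop.partition}
Let $K$ be a compact space with $\dim K\le1$ and $w(K)\le\aleph_2$.
There is a compact space~$M$ that contains~$I$, satisfies $\dim M\le1$ and
$w(M)\le\aleph_2$, and is such that for all $S$ and~$u$ every partition
in~$M_u$ between $0_u$ and~$1_u$ contains a copy of a copower of~$K$.
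\end{proposition}

\begin{proof}
Apply Lemma~\ref{lemma.Milutin} to~$I$, with $\kappa=\aleph_0$, to obtain
$\rho:D\to I$.
Let $p:D\times K\to D$ be the projection, let $\pi=\rho\circ p$, and obtain
$L$ by attaching $\omega_1$~copies of $D\times K$ to~$I$ along~$\pi$.
We denote the embeddings by $e^\alpha:D\times K\to L$.

Next apply Lemma~\ref{lemma.Milutin} to~$L$, with $\kappa=\aleph_2$, to obtain
$\sigma:E\to L$.
Let $p':E\times K\to E$ be the projection, let $\tau=\sigma\circ p'$, and
obtain $M$ by attaching $\omega_2$~copies of $E\times K$ to~$L$ along~$\tau$.
We denote these embeddings by $j^\xi:E\times K\to M$.
The products $D\times K$ and $E\times K$ are at most one-dimensional, so $M$
has the required dimension and weight.

Let $P$ be a partition in~$M_u$ and write $M_u\setminus P=U\cup V$, where $U$
and~$V$ are disjoint open sets with $0_u\in U$ and $1_u\in V$.
We assume that $P$~contains no copy of a copower of~$K$ and derive a
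contradiction.

Fix $\alpha<\omega_1$.
By Lemma~\ref{lemma.basic} no fiber of~$p_u$ is mapped into~$P$ by the
embedding~$e^\alpha_u$.
So every fiber contains a point with a compact neighbourhood, in
$(D\times K)_u$, that $e^\alpha_u$ maps into~$U$ or into~$V$.
As $p_u$~is open, the images under~$p_u$ of finitely many of these
neighbourhoods cover~$D_u$.
Since $\rho_u$~is onto this gives us compact subsets $F_\alpha$ and~$G_\alpha$
of $(D\times K)_u$ such that
$$
e^\alpha_u[F_\alpha]\subseteq U,\qquad
e^\alpha_u[G_\alpha]\subseteq V,\qquad
\pi_u[F_\alpha\cup G_\alpha]=I_u.
$$
Consider the following subsets of $L_u\cap U$ and $L_u\cap V$ respectively:
$$
A=\bigcup_{\alpha<\omega_1}e^\alpha_u[F_\alpha]
\quad\text{and}\quad
B=\bigcup_{\alpha<\omega_1}e^\alpha_u[G_\alpha].
$$
If $x\in I_u$ and $O$~is an open neighbourhood of~$x$ in~$L_u$ then, by
Lemma~\ref{lemma.attach}, there is an~$\alpha$ such that
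$e^\alpha_u\bigl[\pi_u\preim(x)\bigr]\subseteq O$.
Because $\pi_u\preim(x)$ meets $F_\alpha\cup G_\alpha$ the set~$O$ meets
$A\cup B$.
Hence $I_u\subseteq\cl A\cup\cl B$.
But $I_u$~is connected, $0_u\notin\cl B$ and $1_u\notin\cl A$, and so
$\cl A\cap\cl B\neq\emptyset$.

By the choice of~$\sigma$ there is a point~$v$ of~$E_u$ in
$\cl\sigma_u\preim[A]\cap\cl\sigma_u\preim[B]$.
Let $K'$ be the fiber of~$p'_u$ over~$v$; it is a copower of~$K$.
Because $p'_u$~is open we have
$$
K'\subseteq\cl\tau_u\preim[A]\cap\cl\tau_u\preim[B].
$$
Both $A$ and~$B$ are unions of at most $\aleph_1$ many compact subsets
of~$L_u$.
We apply Lemma~\ref{lemma.attach}, this time in~$M_u$, to each of these sets.
This excludes at most $\aleph_1$ many indices, so there is a $\xi<\omega_2$
such that
$$
j^\xi_u\bigl[\tau_u\preim[A]\bigr]\subseteq U
\quad\text{and}\quad
j^\xi_u\bigl[\tau_u\preim[B]\bigr]\subseteq V.
$$
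But then $j^\xi_u[K']\subseteq\cl U\cap\cl V\subseteq P$, which is the desired
contradiction.
\end{proof}

To be able to use this proposition over and over again we want $K$ to
contain~$M$.
This is arranged by a theorem of Pasynkov, \cite{Pasynkov}, and Zarelua,
\cite{Zarelua}: for every $n<\omega$ and every infinite cardinal~$\kappa$ there
is a compact space of covering dimension~$n$ and weight~$\kappa$ that contains
a copy of every compact space of covering dimension at most~$n$ and weight at
most~$\kappa$.

\begin{theorem}\label{thm.example}
There is a compact $F$-space~$X$ of weight $\cee\cdot\aleph_2$, with
$\dim X=1$, such that every map from a zero-dimensional compact space onto~$X$
has a fiber that maps onto the Cantor set.
\end{theorem}

\begin{proof}
Let $K$ be a universal compact space for dimension~$1$ and weight~$\aleph_2$
and let $\calK$ be the class of spaces that are homeomorphic to a copower
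of~$K$.
The space~$M$ from Proposition~\ref{prop.partition} embeds into~$K$, so every
copower~$K_u$ contains~$M_u$.
A partition in~$K_u$ between $0_u$ and~$1_u$ meets~$M_u$ in a partition
between these points.
Therefore:
\begin{itemize}
\item[$(*)$] every member of~$\calK$ has two distinct points such that every
      partition between them contains a member of~$\calK$.
\end{itemize}

Take $S=\omega$, let $u$ be a free ultrafilter on~$\omega$ and put $X=K_u$.
This is a closed subset of the remainder of $\omega\times K$, hence a compact
$F$-space.
We have $\dim X\le\dim\beta(\omega\times K)=1$, and equality holds because $X$
contains the nondegenerate continuum~$I_u$.
There are at most $\aleph_2^{\aleph_0}=\cee\cdot\aleph_2$ continuous
real-valued functions on $\omega\times K$, which bounds the weight of~$X$ from
above.
The weight is at least~$\cee$ because $X$~is infinite, and at least~$\aleph_2$
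because the ranges of the maps~$j^\xi_u$ are pairwise disjoint nonempty clopen
subsets of~$M_u$.

Let $Y$ be compact and zero-dimensional and let $f:Y\to X$ be onto.
We claim that if $W$~is clopen in~$Y$ and $X'\subseteq f[W]$ belongs
to~$\calK$ then $W$ can be split into two clopen sets $W_0$ and~$W_1$ such
that $X'\cap f[W_0]\cap f[W_1]$ contains a member of~$\calK$.
To see this take points $a$ and~$b$ in~$X'$ as in~$(*)$, let $W_0$ be a clopen
subset of~$W$ that contains $W\cap f\preim(a)$ and misses~$f\preim(b)$, and
let $W_1=W\setminus W_0$.
Then $X'\setminus f[W_1]$ and $X'\setminus f[W_0]$ are disjoint open subsets
of~$X'$ that contain $a$ and~$b$ respectively.
So $X'\cap f[W_0]\cap f[W_1]$ is a partition in~$X'$ between $a$ and~$b$,
and $(*)$~applies.

We now construct, for $k<\omega$, a decomposition $\{Y_s:s\in2^k\}$ of~$Y$
into clopen sets and a subspace~$X_k$ of~$X$ that belongs to~$\calK$, such that
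$$
Y_s=Y_{s0}\cup Y_{s1},\qquad
X_{k+1}\subseteq X_k,\qquad
X_k\subseteq f[Y_s]\text{ for all }s\in2^k.
$$
We begin with $Y_\emptyset=Y$ and $X_0=X$.
To go from~$k$ to~$k+1$ we apply the claim to the sets~$Y_s$, with $s\in2^k$,
one after the other, each time using the member of~$\calK$ that was found
last; the final one is~$X_{k+1}$.

The sets~$X_k$ are compact and nonempty, so there is a point~$x$ in their
intersection.
Its fiber meets every~$Y_s$.
Hence the map from~$Y$ to~$2^\omega$ that sends each~$Y_s$ into~$[s]$ takes
the compact set $f\preim(x)$ onto~$2^\omega$.
\end{proof}

If $\CH$ fails then $\cee\cdot\aleph_2=\cee$.
Together, Theorems~\ref{thm.main} and~\ref{thm.example} therefore show that
for compact $F$-spaces of weight~$\cee$ either Hurewicz' bound holds in every
dimension, or no finite bound holds even in dimension one.

\begin{corollary}
The following statements are equivalent.
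\begin{enumerate}
\item The Continuum Hypothesis.
\item For every~$n$, every $n$-dimensional compact $F$-space of weight~$\cee$
      is an at most $(n+1)$-to-$1$ image of a zero-dimensional compact
      $F$-space.
\item Every one-dimensional compact $F$-space of weight~$\cee$ is the image of
      a zero-dimensional compact space under a map all of whose fibers have
      cardinality less than~$\cee$. \qed
\end{enumerate}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Bankston}
P.~Bankston,
\emph{Reduced coproducts of compact Hausdorff spaces},
J. Symbolic Logic \textbf{52} (1987), 404--424.

\bibitem{Ditor}
S.~Z. Ditor,
\emph{On a lemma of Milutin concerning averaging operators in continuous
function spaces},
Trans. Amer. Math. Soc. \textbf{149} (1970), 443--452.

\bibitem{DowHart}
A.~Dow and K.~P. Hart,
\emph{A zero-dimensional $F$-space that is not strongly zero-dimensional},
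arXiv:2108.12903.

\bibitem{Engelking}
R.~Engelking,
\emph{Theory of dimensions finite and infinite},
Sigma Series in Pure Mathematics, vol.~10, Heldermann Verlag, Lemgo, 1995.

\bibitem{GJ}
L.~Gillman and M.~Jerison,
\emph{Rings of continuous functions},
Graduate Texts in Mathematics, vol.~43, Springer-Verlag, New York, 1976.

\bibitem{HvM}
K.~P. Hart and J.~van Mill,
\emph{Covering dimension and finite-to-one maps},
Topology Appl. \textbf{158} (2011), 2512--2519; arXiv:0910.4107.

\bibitem{Hurewicz}
W.~Hurewicz,
\emph{\"Uber stetige Bilder von Punktmengen},
Proc. Akad. Wetensch. Amsterdam \textbf{29} (1926), 1014--1017.

\bibitem{Krzempek}
J.~Krzempek,
\emph{Components and inductive dimensions of compact spaces},
Czechoslovak Math. J. \textbf{60} (2010), 445--456.

\bibitem{Louveau}
A.~Louveau,
\emph{Caract\'erisation des sous-espaces compacts de $\beta\N$},
Bull. Sci. Math. (2) \textbf{97} (1973), 259--263.

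\bibitem{vM-handbook}
J.~van Mill,
\emph{An introduction to $\beta\omega$},
Handbook of Set-Theoretic Topology (K.~Kunen and J.~E. Vaughan, eds.),
North-Holland, Amsterdam, 1984, pp.~503--567.

\bibitem{vM}
J.~van Mill,
\emph{A compact $F$-space with noncoinciding dimensions},
Topology Appl. \textbf{159} (2012), 1625--1633.

\bibitem{Parovicenko}
I.~I. Parovi\v{c}enko,
\emph{A universal bicompact of weight~$\aleph$},
Soviet Math. Dokl. \textbf{4} (1963), 592--595.

\bibitem{Pasynkov}
B.~Pasynkov,
\emph{On universal bicompacta of given weight and dimension},
Dokl. Akad. Nauk SSSR \textbf{154} (1964), 1042--1043 (Russian).

\bibitem{Vopenka}
P.~Vop\v{e}nka,
\emph{On the dimension of compact spaces},
Czechoslovak Math. J. \textbf{8} (1958), 319--327 (Russian).

\bibitem{Zarelua}
A.~Zarelua,
\emph{A universal bicompact space with given weight and dimension},
Dokl. Akad. Nauk SSSR \textbf{154} (1964), 1015--1018 (Russian).

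\end{thebibliography}

\end{document}
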